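# The weakest postcondition for differential privacy in Hoare logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barthe et al. (2014) reduce differential privacy to a Hoare triple about a non-probabilistic *self-product*, whose postcondition bounds the sum of the privacy costs incurred. We determine how far this postcondition can be weakened. Let the product log the pairs of distributions from which it samples. Every sound postcondition on the log forces the logged pairs, composed non-adaptively, to be $(\epsilon,\delta)$-private.

We prove that this necessary condition already gives $(2\epsilon,O((1+\epsilon)\delta))$-differential privacy, and $((2+\eta)\epsilon,O(\delta/\eta))$-differential privacy for every $\eta\in(0,1]$. The factor $2$ is optimal. If no single sample has privacy loss above $\beta\epsilon$, where $\beta\le1$, the optimal factor is $1+\beta$. Our theorem contains the original one, allows arbitrary discrete sampling, and assumes nothing about termination or about the dependence of loop guards on samples. It also answers a question of Regehr et al. (2026) on the cost of fully adaptive composition. Finally, we give a product with proof hints that is complete for all programs.

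## I. Introduction

Differential privacy [2] compares two runs of a probabilistic program, while most verification tools reason about one run of a non-probabilistic program. The self-product of Barthe, Gaboardi, Gallego Arias, Hsu, Kunz and Strub [1] connects the two. It runs two copies of a program $c$ in lockstep, gives both the same value at each sampling instruction, and adds the cost of doing so to ghost variables $\mathtt v_\epsilon$ and $\mathtt v_\delta$. Their main theorem says that $c$ is $(\epsilon,\delta)$-differentially private if the product $\lceil c\rceil$ always ends with
$$\mathtt{out}_1=\mathtt{out}_2\ \wedge\ \mathtt v_\epsilon\le\epsilon\ \wedge\ \mathtt v_\delta\le\delta .$$
The theorem covers terminating programs that use the Laplace and exponential mechanisms and whose loop guards do not depend on samples. Its extension to private vertex cover was left open.

***Accounting for privacy.*** Adding up costs is wasteful: the privacy loss of $n$ small steps typically grows like $\sqrt n$, not $n$. Better accountants are known [9], [10], [12], and each yields a better postcondition. We ask for the best one.

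Suppose the product keeps a log $\ell=[(P_1,Q_1),\dots,(P_n,Q_n)]$ of the distributions from which its two copies sample. A straight-line program can produce this same log on every run. So an accountant may accept $\ell$ only if $P_1\otimes\dots\otimes P_n$ is $(\epsilon,\delta)$-close to $Q_1\otimes\dots\otimes Q_n$. We write this condition as $\Delta_\epsilon(\ell)\le\delta$.

The condition is not itself sufficient, because a program can choose its next sample after seeing the earlier ones. Regehr et al. [13] and Tran et al. [14] showed that the corresponding run-time check, the *natural privacy filter*, can exceed its budget. The best known upper bound [13] is $(\chi(\epsilon+1),\chi\delta)$ for $k$ rounds of symmetric mechanisms, where $\chi$ is polylogarithmic in $k$, $1/\epsilon$ and $1/\delta$. Regehr et al. ask whether the blow-up can be made constant.

***Self-products with a log.*** We show that it can, and we find the optimal constant. The postcondition
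$$\mathtt{out}_1=\mathtt{out}_2\ \wedge\ \Delta_\epsilon(\ell)\le\delta$$
implies $(2\epsilon,C\delta)$-differential privacy for all $\epsilon\le1$, with $C$ universal. No factor below $2$ suffices, whatever the value of $C$.

The proof first removes losses larger than about $\epsilon$, which turn out to be rare. It then shows that every admissible log has a small Rényi divergence at one of $O(\log(1/\delta))$ orders. Rényi divergences compose adaptively, so a union bound over the orders finishes the argument. The main step is a converse to the Chernoff bound that loses only the size of one summand in the threshold. That summand accounts for the second $\epsilon$.

***Contributions.***

- Theorem 1 (§III) proves soundness of the weakest postcondition, up to the factor $1+\beta\le2$. It includes the theorem of [1], with no loss in the parameters.
- Theorem 2 (§III) shows that the postcondition is the weakest possible and that the factor is optimal.
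- Theorem 3 (§IV) gives a non-probabilistic product, with hints, that characterizes differential privacy exactly for all programs.
- In §V we verify vertex cover and the natural filter.

## II. A primer on differential privacy

Write $\Pr[c,m:O]$ for the probability that $c$, started in memory $m$, terminates with an output in $O$.

**Definition 1.** A program $c$ is *$(\epsilon,\delta)$-differentially private* with respect to a relation $\Psi$ if, for all $(m_1,m_2)\in\Psi$ and all sets $O$,
$$\Pr[c,m_1:O]\le e^\epsilon\Pr[c,m_2:O]+\delta .$$

Let $x_+=\max(x,0)$ and $x_-=(-x)_+$. For distributions $P,Q$ on a countable set, the *$\epsilon$-distance* is
$$\Delta_\epsilon(P,Q)=\sum_x\big(P(x)-e^\epsilon Q(x)\big)_+=\max_O\big(P(O)-e^\epsilon Q(O)\big).$$
It does not increase when $\epsilon$ grows, or when the same randomized map is applied to $P$ and $Q$. The distance $\Delta_0$ is total variation.

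Put $h(x)=(1-e^{-x})_+$, and let $L=\ln(P/Q)$ be the *privacy loss*. Then $\Delta_\epsilon(P,Q)=\mathbb E_P\,h(L-\epsilon)$. For $s>0$ and every event $O$ we have
$$P(L>\epsilon+s)\le\frac{\Delta_\epsilon(P,Q)}{h(s)},\qquad P(O)-Q(O)\le h(\epsilon)P(O)+\Delta_\epsilon(P,Q).\tag{1}$$
We also use $h(\theta x)\ge\theta h(x)$ and $h(x)\le x\le(1+x)h(x)$, which hold for $x\ge0$ and $\theta\in[0,1]$.

A *log* is a finite list $\ell$ of pairs $(P_i,Q_i)$ of distributions. We set $\Delta_\epsilon(\ell)=\Delta_\epsilon(\bigotimes_iP_i,\bigotimes_iQ_i)$.

## III. Self-products

### A. Source language

Programs have the form $c;\ \mathsf{return}\ e$, where
$$c::=\mathsf{skip}\mid c;c\mid x\leftarrow e\mid x\xleftarrow{\$}d\mid\mathsf{if}\ e\ \mathsf{then}\ c\ \mathsf{else}\ c\mid\mathsf{while}\ e\ \mathsf{do}\ c .$$
Values form a countable set. Expressions are arbitrary functions of the memory, and $d$ evaluates to a probability distribution on values.

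A run is determined by the word of values that it samples. The words of terminating runs form a prefix-free set, and $\Pr[c,m:O]$ is the total probability of those with output in $O$.

### B. Target language

The target language has no sampling. It adds $\mathsf{assert}$, a non-deterministic statement $\mathsf{choose}\ v\in V$, and ghost variables.

A triple $\{\Psi\}\,t\,\{\Phi\}$ is *valid* if no run of $t$ from $\Psi$ fails an assertion and every terminating run ends in $\Phi$. The usual Hoare logic for partial correctness is sound for this notion.

### C. Building the product

Subscripts $1$ and $2$ denote the two copies of a variable or expression. The deterministic constructs are translated as in [1]:

```
⌈skip⌉               = skip
⌈c; c'⌉              = ⌈c⌉; ⌈c'⌉
⌈x ← e⌉              = x₁ ← e₁; x₂ ← e₂
⌈if e then c else c'⌉ = assert e₁=e₂; if e₁ then ⌈c⌉ else ⌈c'⌉
⌈while e do c⌉       = assert e₁=e₂; while e₁ do (⌈c⌉; assert e₁=e₂)
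```

The two returned values are $\mathtt{out}_1$ and $\mathtt{out}_2$. The user marks each instruction $x\xleftarrow{\$}d$ as either *logged* or *charged*. A logged instruction becomes

```
ℓ ← ℓ ++ [(d₁,d₂)];  choose v ∈ supp d₁;  x₁ ← v;  x₂ ← v
```

A charged instruction carries a partial injection $\sigma$ on values, which may depend on the state and is the identity by default. For a fixed budget $\delta_0\ge0$, it becomes

```
vδ ← vδ + d₁(values outside dom σ);  assert vδ ≤ δ₀;
choose v ∈ supp d₁ ∩ dom σ;
vε ← vε + ln(d₁(v)/d₂(σ v));  x₁ ← v;  x₂ ← σ v
```

The increment of $\mathtt v_\epsilon$ is $+\infty$ if $d_2(\sigma v)=0$. Alignments and value-dependent costs of this kind come from [5], [6].

For a predicate $\Theta$ on logs and $\epsilon_0\ge0$, let $\mathsf H(\Theta)$ be the triple
$$\{\Psi\wedge\mathtt v_\epsilon=\mathtt v_\delta=0\wedge\ell=[\,]\}\ \ \lceil c\rceil\ \ \{\mathtt{out}_1=\mathtt{out}_2\wedge\mathtt v_\epsilon\le\epsilon_0\wedge\Theta(\ell)\}.$$

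### D. Soundness of the weakest postcondition

Given $\epsilon$ and $\beta\in(0,1]$, call a log *$\beta$-bounded* if either $\beta=1$ or each of its entries satisfies $P\le e^{\beta\epsilon}Q$. Thus $\beta=1$ imposes no restriction.

**Theorem 1.** *For each $\beta\in(0,1]$ there is a constant $C_\beta$ with the following property. Let $\epsilon\ge0$ and $\delta>0$, and suppose that*
$$\mathsf H\big(\Delta_\epsilon(\ell)\le\delta\ \wedge\ \ell\text{ is }\beta\text{-bounded}\big)$$
*is valid. Put $p=\max\{0,\ln(h(\epsilon)/\delta)\}$. Then for every $\eta\in[0,1]$, the program $c$ is*
$$\Big(\epsilon_0+(1+\beta+\eta)\epsilon,\ \ \delta_0+\delta+C_\beta\,(1+\min\{\epsilon,p\})\,e^{-\eta p/6}\,\delta\Big)\text{-differentially private.}$$
*If the triple is valid with $\delta=0$, then $c$ is $(\epsilon_0+\epsilon,\delta_0)$-differentially private.*

Take $\beta=1$ and $\epsilon_0=\delta_0=0$. The choices $\eta=0$, $\eta\in(0,1]$ and $\eta=12\ln p/p$ give, respectively,
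$$\big(2\epsilon,\ C(1+\epsilon)\delta\big),\qquad\big((2+\eta)\epsilon,\ C\delta/\eta\big),\qquad\big((2+o(1))\epsilon,\ (1+o(1))\delta\big).$$
Here $C$ is universal, and the last guarantee holds as $\delta/h(\epsilon)\to0$.

To recover the theorem of [1], charge every instruction and take $\epsilon=\delta=0$. The increments of $\mathtt v_\epsilon$ in [1] are upper bounds on ours. Their accuracy rule for the Laplace mechanism restricts $\sigma$ to the accurate values. Their products terminate and $\mathtt v_\delta$ only grows, so their final bound on $\mathtt v_\delta$ implies our assertion.

Theorem 1 rests on two lemmas, which also let us replace the log by real-valued counters. For $a\ge0$, *clip* $P$ against $Q$ by setting
$$P^a=\min(P,e^aQ)+\theta\,(Q-P)_+,\qquad\theta=\Delta_a(P,Q)/\Delta_0(P,Q),$$
with $\theta=0$ if $P=Q$. Then $P^a$ is a distribution, $P^a\le e^aQ$, and $\Delta_0(P,P^a)=\Delta_a(P,Q)$. For $\lambda>0$ define
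$$D^a(\ell)=\sum_i\Delta_a(P_i,Q_i),\qquad\Lambda^a_\lambda(\ell)=\sum_i\ln\sum_{x\in\operatorname{supp}P_i^a}P_i^a(x)^{1+\lambda}Q_i(x)^{-\lambda}.$$
Both quantities are additive over the log, so each can be kept in one ghost variable.

**Lemma 1.** *Let $I$ be a finite set of positive reals, let $r_\lambda\in\mathbb R$ for $\lambda\in I$, and let $\delta_1\ge0$. Suppose that $\mathsf H\big(D^a(\ell)\le\delta_1\wedge\bigvee_{\lambda\in I}\Lambda^a_\lambda(\ell)\le r_\lambda\big)$ is valid. Then for every $\epsilon'\ge0$, the program $c$ is*
$$\Big(\epsilon_0+\epsilon',\ \ \delta_0+\delta_1+\sum_{\lambda\in I}\frac{e^{r_\lambda-\lambda\epsilon'}}{1+\lambda}\Big)\text{-differentially private.}$$

**Lemma 2.** *For each $\beta\in(0,1]$ there are constants $p_0$ and $C$ with the following property. Suppose $p=\ln(h(\epsilon)/\delta)\ge p_0$, and put $b=(1+1/p)\epsilon$ and $a=\beta b$. Then every $\beta$-bounded log with $\Delta_\epsilon(\ell)\le\delta$ satisfies*
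$$D^a(\ell)\le\frac{\delta}{1-2pe^{-p}},$$
*and there is an integer $k\in[p/5,\,2p/\beta]$ such that*
$$\Lambda^a_{k/b}(\ell)\le(1+\beta)k-p+C .$$

Lemma 1 follows known arguments for Rényi filters (see §VI), and Lemma 2 is the new ingredient. Both are proved in Appendix B. We have not optimized $C_\beta$, and our proof gives a very large value. A verification that uses the counters directly pays only the explicit bound of Lemma 1.

### E. Optimality

In this subsection every instruction is logged and $\epsilon_0=\delta_0=0$. Call $\Theta$ *$(\epsilon,\delta)$-sound* if, for every $c$ and $\Psi$, validity of $\mathsf H(\Theta)$ implies $(\epsilon,\delta)$-differential privacy.

**Theorem 2.**

*(a) A log satisfies $\Delta_\epsilon(\ell)\le\delta$ if and only if it satisfies some $(\epsilon,\delta)$-sound predicate.*

*(b) Fix $\epsilon>0$, $\beta\in(0,1]$ and $0\le K<1+\beta$. There is $\kappa>0$ such that, for arbitrarily small $\delta$, some terminating program with a symmetric relation $\Psi$ satisfies the triple of Theorem 1 but is not $(K\epsilon,\kappa\delta\ln(1/\delta))$-differentially private.*

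*(c) For $\beta=1$, the same holds with $K=2$ if $\epsilon$ is allowed to depend on $\delta$.*

The proof is in Appendix C. By (a), our postcondition is the disjunction of all sound ones.

Now take $\beta=1$, and consider the factors $K$ for which the triple implies $(K\epsilon,O(\delta))$-differential privacy. By Theorems 1 and 2, these form exactly the interval $[2,\infty)$ when $\epsilon$ ranges over $(0,1]$. They form exactly $(2,\infty)$ when $\epsilon$ is unrestricted.

## IV. Comparison with relational logics

The product of §III synchronizes the two runs, so it cannot prove every true privacy claim. The logic eRHL [7] is complete for differential privacy of almost surely terminating programs, using real-valued assertions and expectations. We show that, with hints, a non-probabilistic product is complete with no termination hypothesis. As in [7], we treat one event at a time.

Let a set of outputs $O$ and a real $\gamma>0$ be logical variables. The hints are an expression $N$ with values in $\mathbb N$ and, for each sampling instruction of each copy, a distribution expression $g$. They may mention $O$ and $\gamma$.

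Let $c^L$ be the first copy of $c$, with each sampling instruction replaced by

```
choose v ∈ supp d₁;  u ← u·d₁(v)/g(v);  x₁ ← v
```

where $u$ becomes $\infty$ if $g(v)=0$. Let $c^R$ be the second copy, with sampling instructions and loops replaced, respectively, by

```
choose v ∈ supp g;  w ← w·d₂(v)/g(v);  x₂ ← v
while e₂ ∧ n>0 do (n ← n−1; body);  if e₂ then w ← 0
```

**Theorem 3.** *A program $c$ is $(\epsilon,\delta)$-differentially private if and only if there are hints for which the following triple is valid for all $O$ and $\gamma$:*
$$\{\Psi\}\ \ u\leftarrow1;\,c^L;\,w\leftarrow1;\,n\leftarrow N;\,c^R\ \ \{\mathtt{out}_1\in O\Rightarrow u\le e^\epsilon w\,\mathbf 1[\mathtt{out}_2\in O]+\delta+\gamma\}.$$

*Proof.* Fix $(m_1,m_2)\in\Psi$, $O$ and $\gamma$, and write $\pi_i=\Pr[c,m_i:O]$.

Suppose the triple is valid, and fix a terminating run of $c^L$ with output in $O$. The runs of $c^R$ that follow it have bounded length, so the products of their $g$-probabilities form a distribution. Under this distribution the mean of $w\mathbf 1[\mathtt{out}_2\in O]$ is at most $\pi_2$. Hence $u\le e^\epsilon\pi_2+\delta+\gamma$.

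The true probability of the left run is $u$ times its $g$-probability. The $g$-probabilities of terminating left runs sum to at most $1$, by Lemma 3(i) below. So $\pi_1\le e^\epsilon\pi_2+\delta+\gamma$, and we let $\gamma\to0$.

Conversely, suppose $c$ is private. For a program point and state of the left copy, let $F$ be the probability that the rest of $c$ terminates in $O$. Use the Doob transform
$$g(v)=d_1(v)\,F(\text{after }v)/F(\text{before}),$$
or $g=d_1$ where $F=0$. Along any run that ends in $O$, the factors of $u$ telescope to $\pi_1$.

Let $\pi_2^N$ be the probability of terminating in $O$ from $m_2$ within $N$ loop iterations in total. Choose $N$ so that $e^\epsilon\pi_2^N+\gamma\ge e^\epsilon\pi_2$. On the right, use the Doob transform for terminating in $O$ within the remaining $n$ iterations. If $\pi_2^N>0$, every run of $c^R$ then ends in $O$ with $w=\pi_2^N$. In all cases $w\mathbf 1[\mathtt{out}_2\in O]\ge\pi_2^N$, and the postcondition follows. ∎

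These hints encode the semantics of $c$, as is usual in completeness proofs. The logged instructions of Theorem 1 need no hints.

## V. Examples

### A. Vertex cover

The algorithm of Gupta et al. [16] repeatedly outputs and deletes a vertex of an $n$-vertex graph. When $k$ vertices and a set $E$ of edges remain, it picks $v$ with probability
$$\frac{\deg v+w_k}{2|E|+kw_k},\qquad w_k=\frac4\epsilon\sqrt{n/k}.$$
Adjacent inputs differ in one edge. We charge the sample with $\sigma$ the identity, so both copies delete the same vertices. The estimates of [16] then become loop invariants.

Suppose the left graph has the extra edge. A step costs at most $0$ unless it picks an endpoint of that edge. In that case it costs at most $\ln(1+1/w_k)\le\epsilon/4$, and the graphs become equal. So it is invariant that $\mathtt v_\epsilon\le0$ while the graphs differ, and that $\mathtt v_\epsilon\le\epsilon/4$ afterwards.

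Suppose instead that the right graph has the extra edge. Each step costs at most $\ln(1+2/(kw_k))\le\epsilon/(2\sqrt{nk})$. The invariant is
$$\mathtt v_\epsilon\le\sum_{j=k+1}^n\frac{\epsilon}{2\sqrt{nj}}\le\epsilon .$$
Theorem 1, with an empty log, gives $(\epsilon,0)$-differential privacy.

### B. The natural filter

Consider a loop that chooses each mechanism from the previous outputs. Each mechanism declares a pair of distributions, of which its actual pair on adjacent inputs is a post-processing. The program keeps the list $\mathit{decl}$ of declared pairs, and stops before $\Delta_\epsilon(\mathit{decl})$ would exceed $\delta$.

We log every sample. The invariant has three parts:

- both copies have the same outputs and the same list $\mathit{decl}$;
- each entry of $\ell$ is a post-processing of the matching entry of $\mathit{decl}$;
- $\Delta_\epsilon(\mathit{decl})\le\delta$.

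It implies $\Delta_\epsilon(\ell)\le\delta$, so Theorem 1 applies. The guarantee does not depend on the number of rounds and does not require symmetry, which answers the question of [13]. If each mechanism is $\beta\epsilon$-differentially private, the factor on $\epsilon$ is $1+\beta$. So adaptivity is asymptotically free for small steps.

We follow [1] in using discrete distributions. For finitely many rounds of mechanisms with jointly measurable densities, the same proofs apply with integrals in place of sums.

## VI. Related work

***Verifying differential privacy.*** The self-product is due to [1]. The relational logic apRHL [3] already verifies vertex cover, using special loop rules. Later systems handle more algorithms through couplings [4], [6], randomness alignment [5] and privacy credits [8]; the last also verifies an additive filter. Our charged instructions reuse these ideas. Theorem 3 is an elementary counterpart of the completeness theorem of [7], without its termination hypothesis.

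***Fully adaptive composition.*** Privacy filters were introduced in [9]. The martingale argument behind Lemma 1 is that of the Rényi filter [10]. Union bounds over orders appear in [11], and the combination with a failure probability appears in [12], building on [17]. The conversion from Rényi divergence to $\epsilon$-distance is the one in [18].

The closest work is [13]. It characterizes the cost of any filter by a Bellman equation, and proves the polylogarithmic bound that we improve. Filters that also inspect sampled values can be stronger [15]. Theorem 2 concerns predicates on the log alone, while charged instructions do use the sampled values.

***Decoupling.*** Comparing a run with the non-adaptive composition of its log is a decoupling problem for tangent sequences. Norm comparisons with universal constants are proved in [19], [20]. We do not use them, and we know of no earlier result that identifies the factor $2$. Exponential tilting and the resampling identity for covariances, both used below, are classical.

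## VII. Conclusion

A self-product can use the weakest conceivable postcondition on its log at the price of one step's privacy loss, capped at $\epsilon$. This price cannot be lowered. Two questions remain open. One is the best value of $C_\beta$. The other is the exact blow-up of $\delta$ for factors below $1+\beta$, where we prove only a logarithmic lower bound.

## Appendix A. Auxiliary lemmas

Let $Z$ be a prefix-free set of finite words of values. A *node* is a proper prefix $u$ of a word $z\in Z$, written $u\prec z$. Given a sub-distribution $R_u$ at each node, put $R(z)=\prod_iR_{z_1\cdots z_{i-1}}(z_i)$.

**Lemma 3.** *(i) $\sum_{z\in Z}R(z)\le1$.*

*(ii) Let each $P_u$ be a distribution, and let $0\le P'_u\le P_u$ have total mass $1-t_u$. If $t\ge0$ and $\sum_{u\prec z}t_u\le t$ for all $z\in Z$, then $\sum_{z\in Z}(P(z)-P'(z))\le t$.*

*Proof.* It suffices to treat finite $Z$, by induction on the length of its longest word. Both claims are clear if $Z$ contains no nonempty word. Part (i) follows by summing over the first letter.

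For (ii), write $P(\cdot\mid v)$ for the weights below the letter $v$. Then
$$P(vz)-P'(vz)=\big(P_\varnothing(v)-P'_\varnothing(v)\big)P(z\mid v)+P'_\varnothing(v)\big(P(z\mid v)-P'(z\mid v)\big).$$
The first terms sum to at most $t_\varnothing$, by (i). The second terms sum to at most $t-t_\varnothing$, by induction. ∎

Fix $(m_1,m_2)\in\Psi$, and let $Z$ consist of the words chosen by the terminating runs of $\lceil c\rceil$. Each node determines a state of the product. Put $(P_u,Q_u)=(d_1,d_2)$ at logged nodes and $(P_u,Q_u)=(d_1,d_1)$ at charged nodes.

The pairs along $z$ then form the log of that run, with extra entries of the form $(P,P)$. Such entries do not affect $\Delta_\epsilon$, $D^a$ or $\Lambda^a_\lambda$.

**Lemma 4.** *If $\mathsf H(\Theta)$ is valid, then for all $O$ and $\epsilon'\ge0$,*
$$\Pr[c,m_1:O]\le e^{\epsilon_0+\epsilon'}\Pr[c,m_2:O]+\delta_0+\sum_{z\in Z}\big(P(z)-e^{\epsilon'}Q(z)\big)_+.$$

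*Proof.* No assertion fails, so the product follows any terminating run of $c$ from $m_1$ until that run samples a value outside $\operatorname{dom}\sigma$.

Apply Lemma 3(ii) to the words of all terminating runs of $c$ from $m_1$. At the charged nodes that the product reaches, let $P'_u$ be $d_1$ restricted to $\operatorname{dom}\sigma$. At all other nodes let $P'_u=P_u$. The assertion on $\mathtt v_\delta$ gives $\sum_{u\prec z}t_u\le\delta_0$. Hence the terminating runs outside $Z$ have total probability at most $\delta_0$.

For $z\in Z$, let $z^\sigma$ be the word of values given to the right copy. Two distinct words of $Z$ first differ at a common node, where the same injection is applied to both. So $z\mapsto z^\sigma$ is injective.

From $m_2$, the word $z^\sigma$ has probability $Q(z)e^{-\mathtt v_\epsilon}\ge e^{-\epsilon_0}Q(z)$. If this is positive, $z^\sigma$ is a terminating run with the same output as $z$. So the sum of $Q(z)$ over the words with output in $O$ is at most $e^{\epsilon_0}\Pr[c,m_2:O]$. Finally, sum the inequality $P(z)\le e^{\epsilon'}Q(z)+(P(z)-e^{\epsilon'}Q(z))_+$ over these words. ∎

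The next lemma shows that losses slightly above $\epsilon$ are rare.

**Lemma 5.** *Suppose $\Delta_\epsilon(\ell)\le\delta$ and that $p=\ln(h(\epsilon)/\delta)$ exceeds a sufficiently large absolute constant. Put $b=(1+1/p)\epsilon$ and $\tau=2pe^{-p}$. Then $D^b(\ell)\le\delta/(1-\tau)$.*

*Proof.* Let $G_i=\{P_i>e^bQ_i\}$, $\alpha_i=P_i(G_i)$ and $q_i=Q_i(G_i)$. Then $\Delta_b(P_i,Q_i)=\alpha_i-e^bq_i\ge0$.

Let $P,Q$ be the two product distributions, and let $E_j$ be the event that $G_i$ occurs for some $i\le j$. Put $u_j=1-P(E_j)$, $w_j=1-Q(E_j)$ and $s=\epsilon/(2p)$.

We prove by induction that $u_j\ge1-\tau$ and $w_j\le e^su_j$. This holds for $j=0$. If it holds below $j$, then
$$\delta\ge P(E_j)-e^\epsilon Q(E_j)=\sum_{i\le j}\big(\alpha_iu_{i-1}-e^\epsilon q_iw_{i-1}\big)\ge\sum_{i\le j}u_{i-1}\big(\alpha_i-e^{b-s}q_i\big).\tag{2}$$
The last bracket is at least $h(s)\alpha_i$, and $\sum_{i\le j}u_{i-1}\alpha_i=P(E_j)$. So $P(E_j)\le\delta/h(s)\le\tau$. By (1), for large $p$,
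$$w_j-u_j\le h(\epsilon)\tau+\delta\le\epsilon(\tau+e^{-p})\le s(1-\tau)\le su_j .$$
This completes the induction.

The last bracket in (2) is also at least $\Delta_b(P_i,Q_i)$. Taking $j$ to be the length of $\ell$ gives $\delta\ge(1-\tau)D^b(\ell)$. ∎

The last auxiliary lemma says that a sum of independent terms, each at most $B$, cannot avoid a window of width essentially $B$ around its mean.

**Lemma 6.** *Let $B\ge3$ and $A\ge1$. Let $Y_1,\dots,Y_n$ be independent, with $Y_i\le B$ and $\mathbb Ee^{-Y_i}\le1$. Put $T=\sum_iY_i$, $m=\mathbb ET$ and $t=m-B/2$. If $m\le AB$, then*
$$W:=\mathbb E\big[\mathbf 1[T>t]\min(1,e^{t+B-T})\big]\ge(144A)^{-2}.$$

*Proof.* Let $f(x)=h((x-t)/2)$. We bound $\operatorname{Cov}(T,f(T))$ from both sides.

*Lower bound.* Let $\omega=\Pr[t<T\le t+B]$, so that $\omega\le W$. Outside this window $|T-m|\ge B/2$. Therefore
$$\mathbb E(T-m)_+=\tfrac12\mathbb E|T-m|\ge\tfrac B4(1-\omega).$$
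We have $f\ge1/2$ above $m$, and $f=0$ below $t$. Hence
$$\operatorname{Cov}(T,f(T))=\mathbb E[(T-m)f(T)]\ge\tfrac B8(1-\omega)-\tfrac B2\omega\ge\tfrac B8-\tfrac{5B}8W.\tag{3}$$

*Upper bound.* Let $Y_i'$ be an independent copy of $Y_i$, and put $T_i=T-Y_i+Y_i'$. Exchanging $Y_i$ and $Y_i'$ shows that
$$\operatorname{Cov}(Y_i,f(T))=\mathbb E\big[(Y_i-Y_i')_+\,(f(T)-f(T_i))\big].$$
For $x>x'$ we have
$$f(x)-f(x')\le\mathbf 1[x>t]\,\min(1,x-x')\,\min(1,e^{(t-x')/2}).$$
Also $T_i\ge T-B-(Y_i')_-$. Define
$$\psi(x)=\mathbf 1[x>t]\min(1,e^{(t+B-x)/2}),\qquad\varphi(u)=\min(u,u^2).$$
Then $\mathbb E\psi(T)^2=W$, and
$$\operatorname{Cov}(T,f(T))\le\mathbb E[V\psi(T)]\le\|V\|_2\sqrt W,\qquad V=\sum_i\mathbb E\big[\varphi((Y_i-Y_i')_+)\,e^{(Y_i')_-/2}\,\big|\,Y_i\big].\tag{4}$$

To bound $V$, let $\rho(y)=e^{-y}-1+y\ge0$. The hypothesis gives $\mathbb E\rho(Y_i)\le\mathbb EY_i$. It also gives $\mathbb Ee^{(Y_i)_-}\le2$, so $\mathbb Ee^{(Y_i)_-/2}\le3/2$. For $u,v\ge0$ we have
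$$\varphi(u+v)\le2\varphi(u)+2\varphi(v),\qquad\varphi(u)\le3\rho(u),\qquad\varphi(u)e^{u/2}\le3\rho(-u).$$
The second inequality holds because $\rho(u)\ge u^2/3$ on $[0,1]$ and $\rho(u)/u$ is increasing. The third follows by comparing the power series of $u^2e^{u/2}$ and $3(e^u-1-u)$.

Since $(y-y')_+\le y_++y'_-$, these bounds give
$$V\le3U+6m,\qquad U=\sum_i\varphi((Y_i)_+).$$
The terms of $U$ are independent and lie in $[0,B]$, and $\mathbb EU\le3m\le3AB$. So $\mathbb EU^2\le(\mathbb EU)^2+B\,\mathbb EU\le12A^2B^2$, and hence $\|V\|_2\le17AB$.

Combining (3) and (4), and using $W\le\sqrt W$, we obtain $1/8\le18A\sqrt W$. ∎

## Appendix B. Proof of the main theorem

**Proof of Lemma 1.** We bound the sum in Lemma 4. Let $P^a(z)$ be the weight of $z$ under the clipped distributions $P_u^a$.

Apply Lemma 3(ii) with $P'_u=\min(P_u,P_u^a)$, which has mass $1-\Delta_a(P_u,Q_u)$. Since $P'(z)\le P^a(z)$, we get
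$$\sum_z\big(P(z)-e^{\epsilon'}Q(z)\big)_+\le\delta_1+\sum_z\big(P^a(z)-e^{\epsilon'}Q(z)\big)_+.$$

Fix $\lambda\in I$, and let $R_u$ be the distribution proportional to $(P_u^a)^{1+\lambda}Q_u^{-\lambda}$. For $y>0$ we have $(1-y)_+\le y^{-\lambda}/(1+\lambda)$. So every word with $P^a(z)>0$ whose log satisfies $\Lambda^a_\lambda\le r_\lambda$ has
$$\big(P^a(z)-e^{\epsilon'}Q(z)\big)_+\le\frac{e^{-\lambda\epsilon'}}{1+\lambda}P^a(z)^{1+\lambda}Q(z)^{-\lambda}\le\frac{e^{r_\lambda-\lambda\epsilon'}}{1+\lambda}R(z).$$
Sum over these words using Lemma 3(i), and then sum over $\lambda\in I$. ∎

**Proof of Lemma 2.** We take $p_0\ge\max(20,12/\beta)$, and enlarge it as needed. If $\beta<1$, then $D^a(\ell)=0$ because $\ell$ is $\beta$-bounded. If $\beta=1$, Lemma 5 applies. This proves the first claim, and in particular $D^a(\ell)\le2\delta$.

*Clipping.* Let $n$ be the length of $\ell$. Let $\xi_i=\ln(P_i^a/Q_i)$, with the coordinates drawn independently from the distributions $P_i^a$. Then $\xi_i\le a$ and $\mathbb Ee^{-\xi_i}\le1$. Put $S_j=\xi_1+\dots+\xi_j$.

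Clipping changes the product distribution by at most $2\delta$ in total variation. So the clipped log, and each of its prefixes, has $\epsilon$-distance at most $3\delta$. By (1),
$$\Pr[S_j>b]\le3pe^{-p},\qquad\Pr[S_n>(1+\beta/2)b]\le(6/\beta)e^{-p}.\tag{5}$$

Let $M_j(\lambda)=\ln\mathbb Ee^{\lambda S_j}$, so that $M_n(\lambda)=\Lambda^a_\lambda(\ell)$. Jensen's inequality gives $\mathbb Ee^{\lambda\xi_i}\ge1$. Hence each $M_j$ is nonnegative and convex with $M_j(0)=0$, and so it is nondecreasing. It is smooth for $\lambda>0$.

*Tilting.* For real $k\ge p/4$, put $\lambda=k/b$ and $B=\lambda a=\beta k\ge3$. Reweight the law of each $\xi_i$ in proportion to $e^{\lambda\xi_i}$.

Under the new law, the variables $Y_i=\lambda\xi_i$ are independent, $Y_i\le B$, and the mean of $e^{-Y_i}$ is $1/\mathbb Ee^{\lambda\xi_i}\le1$. Their partial sums have means $m_j=\lambda M_j'(\lambda)$. These start at $0$ and grow by at most $B$ at each step.

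Suppose $m_j\le k+3B/2$. Lemma 6 applies with $A=3/\beta$. Put $c_0=(\beta/432)^2$ and $t=m_j-B/2$. Written under the original law, the lemma says
$$c_0\,e^{M_j(\lambda)}\le\mathbb E\big[\mathbf 1[\lambda S_j>t]\min(e^{\lambda S_j},e^{t+B})\big].\tag{6}$$

*Choosing the order.* We first show that $m_n<k+B/2$ when $k=p/4$. If not, take the least $j$ with $m_j\ge k+B/2$. Then $k\le t\le k+B$, so $t+B\le3k$. By (5) and (6),
$$c_0\le e^{3k}\Pr[S_j>b]\le3pe^{-p/4},$$
which is false for large $p$.

Since $m_n$ is continuous in $k$, one of the following two cases occurs.

1. For some $k\in[p/4,2p/\beta]$ we have $m_n=k+B/2$, that is, $t=k$. Split the expectation in (6) according to whether $\lambda S_n>k+B/2$. By (5),
$$c_0e^{M_n(\lambda)}\le e^{k+B}\Big(\frac6\beta+3pe^{-B/2}\Big)e^{-p}\le\frac{15}\beta\,e^{(1+\beta)k-p}.$$
The last step uses $pe^{-B/2}\le pe^{-\beta p/8}\le3/\beta$.

2. At $k=2p/\beta$ we still have $m_n<k+B/2$. By convexity,
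$$M_n(\lambda)\le\lambda M_n'(\lambda)=m_n\le(1+\beta/2)k=(1+\beta)k-p .$$

In both cases, some $k\in[p/4,2p/\beta]$ has $M_n(k/b)\le(1+\beta)k-p+\ln(15/(\beta c_0))$. Replace $k$ by $\lfloor k\rfloor\ge p/5$. The left side does not increase, and the right side drops by at most $2$. So the lemma holds with $C=2+\ln(15/(\beta c_0))$. ∎

**Proof of Theorem 1.** If $\delta=0$, then each $z\in Z$ has $P(z)\le e^\epsilon Q(z)$, because $z$ is one outcome of the product of its own log. Lemma 4 gives the claim. Now let $\delta>0$.

*Case $p\ge p_0$.* By Lemma 2, the hypothesis of Lemma 1 holds with
$$\delta_1=\frac{\delta}{1-2pe^{-p}},\qquad\lambda=\frac kb,\qquad r_\lambda=(1+\beta)k-p+C,$$
where $k$ ranges over the integers in $[p/5,2p/\beta]$. Take $\epsilon'=(1+\beta+\eta)\epsilon$. Since $\lambda\epsilon=kp/(p+1)$,
$$r_\lambda-\lambda\epsilon'=C-p+\frac{(1+\beta)k}{p+1}-\frac{\eta kp}{p+1}\le C-p+\frac4\beta-\frac{\eta p}6 .$$
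There are at most $2p/\beta$ orders, and each has $1/(1+\lambda)\le\min(1,10\epsilon/p)$. Since $e^{-p}=\delta/h(\epsilon)$,
$$\sum_\lambda\frac{e^{r_\lambda-\lambda\epsilon'}}{1+\lambda}\le\frac{20e^{C+4/\beta}}\beta\cdot\frac{\min\{\epsilon,p\}}{h(\epsilon)}\,e^{-\eta p/6}\,\delta .$$
Now $\min\{\epsilon,p\}/h(\epsilon)\le1+\min\{\epsilon,p\}$, and $\delta_1\le\delta+4e^{-p/6}\delta$. Lemma 1 gives the theorem in this case.

*Case $p<p_0$.* Here $e^{-\eta p/6}\ge e^{-p_0/6}$. So it suffices to prove $(\epsilon_0,\delta_0+C'\delta)$-differential privacy for some $C'$ depending only on $\beta$. This is trivial if $\delta\ge e^{-p_0}$.

Otherwise, choose $\epsilon_1>\epsilon$ with $h(\epsilon_1)=e^{p_0}\delta$. The triple remains valid with $\epsilon_1$ in place of $\epsilon$. The first case, with $\eta=0$, gives
$$\pi_1\le e^{\epsilon_0+2\epsilon_1}\pi_2+\delta_0+C''\delta,\qquad\text{where }\pi_i=\Pr[c,m_i:O],$$
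and $C''$ depends only on $\beta$. Multiply by $e^{-2\epsilon_1}$ and rearrange to get
$$\pi_1\le e^{\epsilon_0}\pi_2+\delta_0+C''\delta+h(2\epsilon_1).$$
Finally, $h(2\epsilon_1)\le2e^{p_0}\delta$. ∎

## Appendix C. Proof of optimality

**Proof of Theorem 2(a).** Suppose $\Delta_\epsilon(\ell^*)\le\delta$, and let $\Theta$ be the predicate $\ell=\ell^*$. If $\mathsf H(\Theta)$ is valid, the words of $Z$ are outcomes of the product of $\ell^*$. The sum in Lemma 4, with $\epsilon'=\epsilon$, is then at most $\delta$. So $\Theta$ is sound.

Conversely, let a sound $\Theta$ hold of $\ell^*=[(P_i,Q_i)]_i$. Let $\Psi$ consist of one pair $(m_1,m_2)$ of distinct memories. Consider the straight-line program whose $i$-th sample is drawn from $P_i$ on $m_1$ and from $Q_i$ on $m_2$, and which returns all its samples. Every run of its product has log $\ell^*$, so $\mathsf H(\Theta)$ is valid. Soundness gives $\Delta_\epsilon(\ell^*)\le\delta$. ∎

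For parts (b) and (c), the input is one bit and the program returns all its samples. For $s\ge0$ and $q\le1/2$, let $\mathsf R(s,q)$ be the following distribution on $\{+,-,0\}$:

- on input $1$, the outcomes $+$ and $-$ have probabilities $q$ and $qe^{-s}$;
- on input $0$, these two probabilities are exchanged.

The three outcomes have losses $s$, $-s$ and $0$. Our programs branch only on samples, so their products pass all assertions and return equal outputs. The two orders of the inputs give the same logs up to renaming outcomes. It therefore suffices to compare input $1$ with input $0$.

Fix $n\ge2$, and put $\zeta=4^{-n}$. The procedure $\mathsf{Twice}(s)$ draws $\mathsf R(s,2^j\zeta)$ for $j=1,\dots,n$, and stops at the first nonzero outcome. If that outcome is $+$ and occurs in round $j$, it makes one more draw, from $\mathsf R(s,2^{-j})$. The procedure has two properties.

**(P1)** *In the non-adaptive product of any one of its logs, two or more outcomes $+$ occur with probability at most $4\zeta$.* Indeed, if the loop stops in round $j$, the probabilities of $+$ in the loop sum to at most $2^{j+1}\zeta$. A union bound over pairs of draws gives
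$$\tfrac12(2^{j+1}\zeta)^2+2^{j+1}\zeta\cdot2^{-j}\le4\zeta .$$

**(P2)** *In an actual run, the loss is $2s$ with probability at least $n\zeta/2$.* Indeed, each round is reached with probability at least $1-2\sum_{j<n}2^j\zeta\ge1/2$. Once round $j$ is reached, it produces two outcomes $+$ with probability $2^j\zeta\cdot2^{-j}=\zeta$. These $n$ events are disjoint.

**Proof of Theorem 2(b).** Let $r=\lceil1/\beta\rceil$. The program makes $r$ draws from $\mathsf R((1-\beta)\epsilon/r,\,1/2)$ and then runs $\mathsf{Twice}(\beta\epsilon)$. All its logs are $\beta$-bounded.

In the product of any log, a total loss above $\epsilon$ requires two outcomes $+$ within $\mathsf{Twice}$. By (P1), the triple holds with $\delta=4\zeta$.

By (P2), the actual loss is $(1+\beta)\epsilon$ with probability at least $2^{-r}n\zeta/2$. So the $K\epsilon$-distance between the two output distributions is at least
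$$2^{-r-3}\,h\big((1+\beta-K)\epsilon\big)\,n\,\delta .$$
Since $n\ge\log_4(1/\delta)$ and $n$ is arbitrary, the claim follows. ∎

**Proof of Theorem 2(c).** Let $N=4^n$ and $\epsilon=4^{N+1}$. The program draws $\mathsf R(4^i,\zeta)$ for $i=1,\dots,N$, and stops at the first nonzero outcome. If that outcome is $+$ and occurs at level $i$, the program runs $\mathsf{Twice}(\epsilon-4^i/3)$.

Consider the product of one of its logs. All the levels together contribute a loss below $\epsilon$. If $\mathsf{Twice}$ was entered at level $i$, the earlier levels contribute less than $4^i/3$. A loss above $\epsilon$ therefore requires either $+$ at level $i$, or two outcomes $+$ within $\mathsf{Twice}$. By (P1), the triple holds with $\delta=5\zeta$.

In an actual run, $\mathsf{Twice}$ is entered with probability at least $\frac12(1-(1-\zeta)^N)\ge\frac14$. By (P2), with probability at least $n\zeta/8$ the total loss is, for some $i\ge1$,
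$$4^i+2(\epsilon-4^i/3)\ge2\epsilon+1 .$$
So the $2\epsilon$-distance between the two output distributions is at least $h(1)\,n\zeta/8\ge n\delta/80$. Again $n\ge\log_4(1/\delta)$, which proves the claim. ∎
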